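\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{Partial regularity and entropy equality for weak solutions
of a thermodynamically consistent phase-field model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
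We study Fr\'emond's phase-field system with Fourier's law in three space
dimensions. For arbitrary data of finite energy and entropy we construct a
global weak solution that is classical, up to the boundary, outside a closed
set of zero three-dimensional parabolic Hausdorff measure. The singular set has
finite length at each time and is empty for large times. The entropy balance
holds as an equality, and the potential may grow exponentially. This
strengthens the existence theorem of Lasarzik, Rocca and Schimperna. The main
tool is an $\eps$-regularity theorem that requires neither smallness of the
local energy nor any bound on the energy flux.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth, bounded and connected domain, and let
$\kappa>0$. We consider the problem
\begin{subequations}\label{eq}
\begin{align}
 \theta_t+\theta\fhi_t-\kappa\Delta\theta&=|\fhi_t|^2
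   &&\text{in }\Omega\times(0,\infty),\label{eq1}\\
 \fhi_t-\Delta\fhi+F'(\fhi)&=\theta
   &&\text{in }\Omega\times(0,\infty),\label{eq2}\\
 \partial_n\theta=\partial_n\fhi&=0
   &&\text{on }\partial\Omega\times(0,\infty),\label{bc}\\
 (\theta,\fhi)(0)&=(\theta_0,\fhi_0)&&\text{in }\Omega
\end{align}
\end{subequations}
for the absolute temperature $\theta$ and the order parameter $\fhi$ of a
material undergoing a phase transition. The standard potential is
$F(y)=(y^2-1)^2$. The system comes from \textsc{Fr\'emond}'s theory
\cite{Fr}, which takes the power of microscopic forces into account. Its energy
density and entropy production are
\[
 e=\theta+\tfrac12|\nabla\fhi|^2+F(\fhi),\qquad
 \sigma=\kappa|\nabla\log\theta|^2+\frac{|\fhi_t|^2}{\theta},
\]
and classical solutions obey the two laws of thermodynamics in the form
\begin{equation}\label{laws}
 e_t=\operatorname{div}(\kappa\nabla\theta+\fhi_t\nabla\fhi),\qquad
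 (\log\theta+\fhi)_t-\kappa\Delta\log\theta=\sigma .
\end{equation}
These laws bound $e$ in $L^\infty(0,T;L^1)$ and $\sigma$ in $L^1$. They do not
bound the source $|\fhi_t|^2$ or the flux $\fhi_t\nabla\fhi$ in $L^1$.

The analysis of such models began with \cite{BFL}. Global solutions were
obtained in one dimension in \cite{LS}, and for conductivities growing like a
power of $\theta$ in \cite{FPR}. The work closest to ours is that of
\textsc{Lasarzik}, \textsc{Rocca} and \textsc{Schimperna} \cite{LRS}. They
proved existence and weak-strong uniqueness for weak solutions of \eqref{eq} in
which \eqref{eq1} is replaced by an energy inequality and an entropy inequality.
After the lifespan of a strong solution, their result does not say that
\eqref{eq1} holds anywhere. It also excludes exponentially growing potentials,
for which defect measures were expected \cite[Rem.~4.2]{LRS}. Defect measures
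occur in recent three-dimensional results on related systems as well; see
\cite{Wi} for thermoviscoelasticity and \cite{BF} for a phase-field model with
two order parameters. The entropy equality was obtained for certain
non-Newtonian fluids in \cite{ABK}, in a setting where the dissipative heating
is integrable.

Here we construct weak solutions that satisfy \eqref{eq1}--\eqref{bc}
classically outside a small closed set, and everywhere after a finite time.
They satisfy the entropy balance with equality. Exponential potentials are
admitted, with no defect measure in \eqref{eq2}, and the data need only have
finite energy and entropy.

The statement is modelled on the partial regularity theorems for the
\textsc{Navier--Stokes} equations \cite{CKN} and the harmonic map flow
\cite{St}. Their proofs start from a local energy inequality. We cannot do so,
because the flux is uncontrolled: a priori, energy could enter a cold region at
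very high speed along a very thin path. Two observations overcome this.
\begin{itemize}
\item[-] Since $\theta_t-\kappa\Delta\theta+\theta^2\ge\frac12|\fhi_t|^2$,
heat cannot be absorbed too quickly. This makes the flux integrable, and of
higher order, on the set of points that are cold at all scales.
\item[-] The remaining points can be covered by cylinders, each of which
emits an amount of heat proportional to its \emph{radius}. In a region that is
cold on average, these cylinders cannot form a chain from the outside to the
centre. The centre is then enclosed by a cold shell, and conservation of energy
inside the shell rules out any emitting cylinder there.
\end{itemize}

Section~\ref{sec:main} contains the assumptions and the statements.
In Section~\ref{sec:weak} we construct the solution, taking the
$\eps$-regularity theorem for granted. That theorem is proved independently in
Section~\ref{sec:eps}. Section~\ref{sec:large} treats large times.

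\section{Assumptions and main results}\label{sec:main}

\begin{hypothesis}\label{hypo}
(A) $F\in C^2(\R)$.\quad (B) $F''\ge-\lambda$ for some $\lambda\ge0$.

\noindent(C) $\liminf_{|y|\to\infty}F'(y)\operatorname{sign}y>0$.\quad
(D) $|F'|\le C(1+|F|)$ on $\R$.
\end{hypothesis}

By (C) we may add a constant to $F$ and assume that
\begin{equation}\label{F}
 F\ge1,\qquad |y|+|F'(y)|\le CF(y),\qquad F(y')\le \exp(C|y-y'|)F(y).
\end{equation}
On the data we assume
\begin{equation}\label{data}
 \theta_0>0\ \text{a.e.},\qquad
 \theta_0,\ \log\theta_0,\ F(\fhi_0)\in L^1(\Omega),\qquad
 \fhi_0\in H^1(\Omega).
\end{equation}

\begin{definition}\label{def}
A pair $(\theta,\fhi)$ with $\theta>0$ a.e.\ is a \emph{weak solution} of
\eqref{eq} if the following holds. For every $T>0$,
\begin{gather*}
 \theta,\ \log\theta,\ F(\fhi)\in L^\infty(0,T;L^1(\Omega)),\qquad
 \fhi\in L^\infty(0,T;H^1(\Omega)),\\
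 \log\theta\in L^2(0,T;H^1(\Omega)),\qquad
 \fhi_t,\ \Delta\fhi,\ \sigma\in L^1(\Omega\times(0,T)).
\end{gather*}
Equation \eqref{eq2} holds a.e., with $\partial_n\fhi=0$ in the variational
sense and $\fhi(0)=\fhi_0$. For a.e.\ $t$ we have
$\int_\Omega e(t)\le\int_\Omega e(0)$ and
\begin{equation}\label{entropy}
 \int_\Omega\vartheta(\log\theta+\fhi)\Big|_0^t\ \ge
 \int_0^t\!\!\int_\Omega\big(\vartheta\sigma
 -\kappa\nabla\log\theta\cdot\nabla\vartheta
 +\vartheta_t(\log\theta+\fhi)\big)
\end{equation}
for all $0\le\vartheta\in C^1(\Ob\times[0,\infty))$. The terms at time $0$ are
computed from the data.
\end{definition}

For $z=(x,t)$ and $z'=(x',t')$ in $\Ob\times\R$ put
$d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$. The balls of this metric are the
cylinders $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$, where $B_r(x)$ is taken relative
to $\Ob$. We write $\mathcal P^\alpha$ for the associated Hausdorff measures;
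space-time has dimension five.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hypo} and \eqref{data}. There exist a weak solution
$(\theta,\fhi)$ and a relatively closed set $S\subset\Ob\times(0,\infty)$ with
the following properties.
\begin{enumerate}
\item[(i)] Outside $S$, the functions $\theta>0$ and $\fhi$ are of class
$C^{2,1}$ and satisfy \eqref{eq1}--\eqref{bc} pointwise.
\item[(ii)] $\mathcal P^3(S)=0$. For every $t>0$ and all small $r$, the slice
$S_t=\{x:(x,t)\in S\}$ is covered by at most $C/r$ balls of radius $r$, with
$C$ independent of $t$.
\item[(iii)] The entropy balance \eqref{entropy} holds with equality, and
$\theta(t)\to\theta_0$ in $L^1(\Omega)$ as $t\searrow0$.
\item[(iv)] There is $T_*<\infty$ such that $S\subset\Ob\times(0,T_*]$ and
$\theta,\fhi,\nabla\fhi$ are bounded on $\Ob\times(T_*,\infty)$.
\end{enumerate}
\end{theorem}

Here $C^{2,1}$ means two derivatives in space and one in time. The theorem
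rests on an estimate for the truncated system
\begin{equation}\label{reg}
 \theta_t-\kappa\Delta\theta=\fhi_t^2-g\fhi_t,\qquad
 \fhi_t-\Delta\fhi+F'(\fhi)=g,\qquad g=\min\{\theta,N\},
\end{equation}
where $N\in(0,\infty]$. A \emph{regular solution} on a compact time interval
$I$ is a solution of \eqref{reg}, \eqref{bc} in $C^{2,1}(\Ob\times I)$ with
$\theta>0$. It satisfies the first law in \eqref{laws}, so its energy
$\int_\Omega e$ is constant.

\begin{theorem}\label{thm:eps}
Assume Hypothesis~\ref{hypo} and let $E>0$. There are $\eps_0,r_*,C>0$,
depending only on $\Omega,\kappa,F,E$, with the following property. Let
$z_0=(x_0,t_0)\in\Ob\times\R$, $r\le r_*$, and let $(\theta,\fhi)$ be a regular
solution on $[t_0-r^2,t_0+r^2]$ of energy at most $E$. If
\begin{equation}\label{small}
 \fint_{Q_r(z_0)}\big(\min\{r^2\theta,1\}+|\fhi-k|\big)+r^2F(k)\le\eps_0
 \quad\text{for some }k\in\R,
\end{equation}
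then $e\le Cr^{-2}$ in $Q_{r/256}(z_0)$.
\end{theorem}

The left-hand side of \eqref{small} does not see concentrations of energy, so
it passes to the limit along approximations. Finally, we connect
Theorem~\ref{thm:main} with \cite{LRS}, where the definition of weak solution
also asks that $\theta\log\theta\in L^1$.

\begin{corollary}\label{cor}
Suppose in addition, as in \cite{LRS}, that $\fhi_0$ is bounded below, $F''$ is
locally Lipschitz and $|F'|\log(2+|F'|)\le CF$. Then the solution in
Theorem~\ref{thm:main} can be chosen with
$\theta\log\theta\in L^1(\Omega\times(0,T))$ for all $T$. It is thus a weak
solution in the sense of \cite{LRS}, and the weak-strong uniqueness theorem of
that paper applies to it.
\end{corollary}

\begin{remark}
By (ii), the projection of $S$ on $\Omega$ is a null set, so almost every
material point is regular at all times. The energy is constant on each time
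interval free of singular points. We do not prove that it is conserved across
singular times, nor that these times form a null set. We also do not decide
whether $S$ is empty, or whether weak solutions are unique. Planar domains are
covered by the same proofs after adding a periodic third variable.
\end{remark}

\paragraph{Notation and linear tools.}
We write $u=\fhi_t$ and $\LL_\kappa=\partial_t-\kappa\Delta$. We denote by
$G_\kappa f$ the solution of $\LL_\kappa v=f$, $\partial_nv=0$, that vanishes
before the support of $f$. The following standard facts hold uniformly for
$r\le r_*$ when $r_*$ is small; see \cite{LSU} for the linear theory.
\begin{itemize}
\item[-] The Neumann heat kernel has two-sided Gaussian bounds, and its
gradient a Gaussian upper bound, on bounded time intervals.
\item[-] If $\LL_\kappa h=0$ in $Q_r$ and $\partial_nh=0$ on $\partial\Omega$,
then $|h|+r|\nabla h|+r^2|h_t|\le C\fint_{Q_r}|h|$ in $Q_{r/2}$. If instead
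$h\ge0$ and $\LL_\kappa h\le M$ with $M\ge0$, then
$h\le C\fint_{Q_r}h+Cr^2M$ there.
\item[-] There are smooth cut-offs $0\le\eta_{z,r}\le1$, supported in $Q_r(z)$
and equal to $1$ on $Q_{r/2}(z)$, with $\partial_n\eta=0$ and
$r|\nabla\eta|+r^2(|D^2\eta|+|\eta_t|)\le C$. Near $\partial\Omega$ one takes
them even in the normal coordinate.
\end{itemize}
Fix a smooth, concave, nondecreasing $j$ with $j(y)=y$ for $y\le1$ and
$j(y)=3/2$ for $y\ge2$. For $\Lambda>0$ put
$\theta_\Lambda=\Lambda j(\theta/\Lambda)$. Since $0\le g\le\theta$, regular
solutions satisfy
\begin{equation}\label{super}
 \LL_\kappa\theta\ge\tfrac12(u^2-\theta^2),\qquad
 \LL_\kappa\theta_\Lambda\ge\tfrac12j'(\theta/\Lambda)(u^2-\theta^2).
\end{equation}
We shall also use the identity
\begin{equation}\label{square}
 2\kappa|\nabla v|^2=2v\LL_\kappa v-\LL_\kappa(v^2).
\end{equation}

\section{Existence of weak solutions}\label{sec:weak}

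\subsection{Regularized system}

By truncation and smoothing, choose smooth data $0<\theta_0^N\le N$ and
$\fhi_0^N$, $N\in\mathbb N$, satisfying \eqref{bc}, such that $\theta_0^N$,
$\log\theta_0^N$, $F(\fhi_0^N)$ and $\fhi_0^N$ converge in the spaces of
\eqref{data}. With these data \eqref{reg} has a global regular solution
$(\theta^N,\fhi^N)$. Indeed, given a continuous $\tilde\theta$, set
$g=\min\{\tilde\theta_+,N\}$ and solve the two equations in turn. By (C) and
the maximum principle, $\fhi$ is bounded on $[0,T]$. Maximal regularity then
bounds $\fhi$, and next $\theta$, in $W^{2,1}_p$ for all $p<\infty$,
independently of $\tilde\theta$. \textsc{Schauder}'s theorem gives a fixed
point. It is classical by linear theory, and positive because
$\LL_\kappa\theta\ge-\theta_+^2/4$.

\subsection{A priori estimates}

Let $\ell_N(y)=\int_1^y ds/\min\{s,N\}$, so that
$\log y\le\ell_N(y)\le\log y+y/N$. Then
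\begin{equation}\label{entN}
 \LL_\kappa\ell_N(\theta^N)+u^N=\sigma^N
 :=\kappa|\nabla\log g^N|^2+(u^N)^2/g^N.
\end{equation}
Integrating, and using conservation of energy and \eqref{F}, we get
\begin{equation}\label{apriori}
 \int_\Omega e^N(t)\le E,\qquad \int_\Omega|\log\theta^N(t)|\le C,\qquad
 \int_0^\infty\!\!\int_\Omega\sigma^N\le C
\end{equation}
for all $N$ and $t$. In particular $\fhi^N$ is bounded in
$L^\infty(0,\infty;H^1)$.

\begin{lemma}\label{lem:crit}
There is $\eps_1>0$ with the following property. Suppose that
$\LL_1\fhi+F'(\fhi)=g$ and $\partial_n\fhi=0$ hold weakly, with
$0\le g\le\theta$. If $2r\le r_*$ and $\iint_{Q_{2r}(z_0)}e\le\eps_1r^3$, then
\eqref{small} holds with $\eps_0/2$ in place of $\eps_0$.
\end{lemma}

\begin{proof}
Let $k(t)$ be the mean of $\fhi(t)$ weighted by $\eta_{z_0,2r}(\cdot,t_0)$. By
the equation, its total variation for $|t-t_0|<r^2$ is at most
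\[
 Cr^{-3}\iint_{Q_{2r}}\big(r^{-1}|\nabla\fhi|+\theta+F(\fhi)\big)
 \le C\sqrt{\eps_1}.
\]
\textsc{Poincar\'e}'s inequality gives $\fint_{Q_r}|\fhi-k|\le C\sqrt{\eps_1}$
for $k=k(t_0)$. Hence $|\fhi-k|\le1$ on half of $Q_r$, and
$r^2F(k)\le C\eps_1$ by \eqref{F}.
\end{proof}

\subsection{Convergence of the approximate solutions}\label{sec:conv}

\textbf{Step 1: the singular set.}
Along a subsequence, $e^N\,dx\,dt$ converges weakly$^*$ to a measure
$\mathfrak e$ with $\mathfrak e(\Ob\times I)\le E|I|$ for every interval $I$.
Let $S$ be the set of points of $\Ob\times(0,\infty)$ having no neighbourhood
on which the $e^N$ are uniformly bounded. It is relatively closed. By
Lemma~\ref{lem:crit} and Theorem~\ref{thm:eps},
\[
 \mathfrak e\big(\overline{Q_{2r}(z)}\big)\ge\eps_1r^3
 \qquad\text{if }z=(x,t)\in S,\quad 2r<\min\{r_*,\sqrt t\}.
\]
Counting disjoint cylinders, we cover $S_t$ by $C/r$ balls of radius $r$. In
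the same way, a compact set $K\subset S$ is covered by $C_Kr^{-3}$ cylinders of
radius $r$. So $S$ and all the $S_t$ are Lebesgue null.

Outside $S$, local $L^p$ and Schauder estimates hold uniformly in $N$. A further
subsequence therefore converges locally in $C^{2,1}$ to a solution
$(\theta,\fhi)$ of \eqref{eq1}--\eqref{bc}. We redefine $S$ using this
subsequence. This can only make $S$ smaller, and the convergence persists
outside it. Moreover, $\fhi^N\to\fhi$ in $L^1(\Omega\times(0,T))$.

By \textsc{Fatou}'s lemma, the limit inherits \eqref{apriori} and satisfies the
energy inequality for every $t>0$. Since $\log g^N$ is bounded in
$L^2(0,T;H^1)$, this space contains $\log\theta$. Thus $\theta>0$ a.e., and
hence everywhere outside $S$ by the strong maximum principle. The pointwise
derivative $u$, defined outside $S$, is integrable because
$2|u|\le\theta+u^2/\theta$.

\smallskip
\textbf{Step 2: $u$ is the distributional derivative of $\fhi$.}
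Let $\zeta\in C^1_c(\Ob\times(0,T))$ and $X(y)=k\arctan(y/k)$. Put
$\omega=\frac23j(\theta^N/\Lambda)$ and $X^N=X(\fhi^N)$. For fixed $\Lambda$,
the function $(1-\omega)X^N_t$ is bounded in $L^2$ by \eqref{apriori}. It
converges a.e., hence in $L^1$. For the remaining part,
\[
 \iint\zeta\omega X^N_t=-\iint X^N(\zeta_t\omega+\zeta\LL_\kappa\omega)
 +\kappa\iint\nabla(\zeta X^N)\cdot\nabla\omega .
\]
We have $\int_\Omega\omega(t)\le C/\Lambda$. So \eqref{super} and
\eqref{square}, integrated over $\Omega\times(0,T)$, give
\[
 \|\LL_\kappa\omega\|_{L^1}+\|\nabla\omega\|_{L^2}^2
 \le\frac C\Lambda+\frac C\Lambda\iint\min\{\theta^N,\Lambda\}^2 .
\]
By dominated convergence, the right-hand side tends to zero when first
$N\to\infty$ and then $\Lambda\to\infty$. Therefore
$\partial_tX(\fhi)=X'(\fhi)u$ in distributions, and $k\to\infty$ gives the
claim.

\smallskip
\textbf{Step 3: the phase equation.}
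If finitely many cylinders $Q_{r_i}(z_i)$ cover a compact subset of $S$, then
$\psi=\max_i\eta_{z_i,2r_i}$ equals $1$ near that subset, and
\begin{equation}\label{psi}
 \|\nabla\psi\|_{L^2}^2+\|\psi_t\|_{L^1}\le C\sum r_i^3,\qquad
 |\operatorname{supp}\psi|\le C\sum r_i^5 .
\end{equation}
Test \eqref{eq2} by $\zeta(1-\psi)$, using the covers of
$S\cap\operatorname{supp}\zeta$ from Step~1, and let $r\to0$. The term
$\iint\zeta\nabla\fhi\cdot\nabla\psi$ tends to zero, because $\nabla\psi$ is
bounded in $L^2$ and $|\operatorname{supp}\psi|\to0$. Hence \eqref{eq2} and the
Neumann condition hold weakly across $S$, and $\Delta\fhi\in L^1$.

\smallskip
\textbf{Step 4: $\mathcal P^3(S)=0$.}
Lemma~\ref{lem:crit} now applies to the limit. If
$\iint_{Q_{2r}(z)}e\le\eps_1r^3$, then the approximations satisfy \eqref{small}
for large $N$, so $z\notin S$. Thus $\iint_{Q_{2r}(z)}e>\eps_1r^3$ for $z\in S$
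and all small $r$. Since $e$ is locally integrable and $|S|=0$,
\textsc{Vitali}'s covering lemma gives $\mathcal P^3(S)=0$. This proves (i)
and (ii).

\subsection{Entropy equality and initial conditions}

Outside $S$, the function $\ell=\log\theta$ satisfies
\[
 \LL_\kappa X(\ell)=X'(\ell)(\sigma-u)-\kappa X''(\ell)|\nabla\ell|^2 ,
\]
with $X$ as above. The right-hand side is integrable, $X(\ell)$ is bounded,
and $\nabla X(\ell)\in L^2$. By Step~4 the sums in \eqref{psi} can be made
arbitrarily small. Testing by $\zeta(1-\psi)$ therefore extends the identity
across $S$. Letting $k\to\infty$, we obtain the entropy equality between almost
any two positive times.

It remains to reach $t=0$. Since $g^N-F'(\fhi^N)$ is bounded in
$L^\infty(0,T;L^1)$, we have $\fhi(t)\rightharpoonup\fhi_0$ in $H^1$ as
$t\searrow0$. Lower semicontinuity and the energy inequality give
$\limsup_{t\searrow0}\int\theta(t)\le\int\theta_0$. Next, test \eqref{entN} by
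a smooth $\vartheta(x)>0$ with $\partial_n\vartheta=0$. The positive parts of
$\log\theta^N(t)$ are uniformly integrable, so Fatou's lemma yields
\[
 \int_\Omega\vartheta(\log\theta+\fhi)(t)\ge
 \int_\Omega\vartheta(\log\theta_0+\fhi_0)-C_\vartheta t .
\]
Put $H(\theta|\vartheta)=\theta-\vartheta-\vartheta\log(\theta/\vartheta)
\ge(\sqrt\theta-\sqrt\vartheta)^2$. We have shown that
\[
 \limsup_{t\searrow0}\int_\Omega H(\theta(t)|\vartheta)
 \le\int_\Omega H(\theta_0|\vartheta).
\]
The right-hand side is arbitrarily small when $\vartheta$ is a smoothed
truncation of $\theta_0$. Hence $\theta(t)\to\theta_0$ in $L^1$. The choice
$\vartheta=1$ and \textsc{Scheff\'e}'s lemma then give
$\log\theta(t)\to\log\theta_0$ in $L^1$. So $(\theta,\fhi)$ is a weak solution
and (iii) holds.

\begin{proof}[Proof of Corollary~\ref{cor}]
We adapt the computation of \cite[Sec.~3.3]{LRS}. Take the $\fhi_0^N$ uniformly
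bounded below. Then $\fhi\ge-K$ for some $K$, by (C). Put $L=\log(1+\theta)$,
$L_k=kj(L/k)$ and $y=y(\fhi)=nj((\fhi+K)/n)\ge0$. Outside $S$, the function
$\LL_\kappa L$ is integrable and at least $-u-\frac14$, and
\[
 (yL_k)_t=y'L_k(\theta+\Delta\fhi-F'(\fhi))
 +y(\kappa\Delta L_k+\LL_\kappa L_k).
\]
As above, this extends across $S$. Integrate, and use $y''\le0$ and
$\LL_\kappa L_k\ge j'(L/k)\LL_\kappa L$. Letting $k\to\infty$ gives, for
a.e.\ $T$,
\[
 \iint y'\theta L\le\int_\Omega(yL)(T)
 +\iint\Big((1+\kappa)|\nabla\fhi||\nabla L|+|F'(\fhi)|L
 +y\big(u+\tfrac14\big)\Big).
\]
Here $yu$ is the time derivative of a function of $\fhi$ of at most quadratic
growth, and $|F'|L\le|F'|\log(2+|F'|)+1+\theta$. The right-hand side is thus
bounded independently of $n$, and we let $n\to\infty$.
\end{proof}

\section{The \texorpdfstring{$\eps$}{epsilon}-regularity theorem}
\label{sec:eps}

In this section $(\theta,\fhi)$ is a regular solution of energy at most $E$.
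All cylinders lie within its time interval and have radius at most $r_*$. With
$Q_r^+(z)=B_r(x)\times(t+r^2/2,t+r^2)$, set
\begin{gather*}
 a(z,r)=r^2\inf_{Q_r^+(z)}\theta,\qquad m(z,r)=\inf_{Q_r(z)}\fhi,\\
 b(z,r)=\fint_{Q_r(z)}j\big(\fhi-m(z,r)\big)+rF(m(z,r))^{1/2}.
\end{gather*}
A parabolic dilation of $Q_r$ to unit size replaces $\theta,F,\lambda,N$ by
their products with $r^2$, and leaves $a,m,b$ unchanged. This is what we mean
by taking $r=1$.

\subsection{Estimates for the temperature}

Concavity gives $j'(\theta/\Lambda)\theta\le\theta_\Lambda$, and
$j'(\theta/\Lambda)=0$ for $\theta\ge2\Lambda$. So \eqref{super} implies
\begin{equation}\label{nu}
 \nu_\Lambda:=\LL_\kappa\theta_\Lambda+\Lambda\theta_\Lambda
 \ge\tfrac12u^2\one_{\{\theta\le\Lambda\}} .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $a=a(z,r)$ and $\Lambda r^2\le2$.
\begin{enumerate}
\item[(i)] $\fint_{B_r(x)}\theta_\Lambda(\cdot,t')\le Car^{-2}$ for
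$|t'-t|\le r^2/4$.
\item[(ii)] $\iint_{Q_{r/4}(z)}\big(|\LL_\kappa\theta_\Lambda|
+u^2\one_{\{\theta\le\Lambda\}}+\Lambda^{-1}|\nabla\theta_\Lambda|^2\big)\le Car$.
\item[(iii)] If $Q_s(z')\subset Q_{r/2}(z)$ and $C(r/s)^3a<1$, then
$a(z',s)\le C(r/s)a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{nu}, $\exp(\Lambda t)\theta_\Lambda$ is a positive supersolution on
all of $\Omega$, so (i) follows from the lower heat kernel bound. For (ii),
test \eqref{nu} and \eqref{square} by $\eta_{z,r/2}$. For (iii), take
$\Lambda=r^{-2}$. By (i), at some point of $Q_s^+(z')$ we have
$\theta_\Lambda\le C(r/s)^3ar^{-2}<\Lambda$, and there $\theta=\theta_\Lambda$.
\end{proof}

The next lemma is a capacity estimate of the kind familiar from semilinear
equations with measure data, cf.~\cite{BP}.

\begin{lemma}\label{lem:cap}
Let $\Theta\in C^{2,1}$ satisfy $\theta\le\Theta\le2\theta$,
$\partial_n\Theta=0$ and $\LL_\kappa\Theta+\Theta^2\ge D\ge0$. Let $f\ge0$ be
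bounded and vanish outside $Q_{r/2}(z)$. Suppose that at each point either
$f\le D$ or $G_\kappa f\le\Theta$. There is a constant $c_1>0$ such that
\[
 \sup_{z'}\iint\frac{f(z'')}{d(z',z'')}\,dz''\le c_1
 \quad\Longrightarrow\quad \iint f\le Cr\,a(z,r).
\]
\end{lemma}

\begin{proof}
Take $r=1$ and $t=0$, and work on $\Omega\times(-1,1)$. Let $v=G_\kappa f$ and
$\underline\Theta=v-G_\kappa(v^2)$. On $\{\underline\Theta>\Theta\}$ we have
$v>\Theta$, hence $f\le D$ and
\[
 \LL_\kappa(\underline\Theta-\Theta)\le f-D+\Theta^2-v^2\le0 .
\]
Testing by $(\underline\Theta-\Theta)_+$ gives $\underline\Theta\le\Theta$.

Let $p$ be the heat kernel. By the semigroup property,
\[
 \iint v^2=\iint\!\!\iint f(z')f(z'')
 \int_{\max\{t',t''\}}^1p(2s-t'-t'',x',x'')\,ds\,dz'dz''\le Cc_1\|f\|_{L^1},
\]
because the inner integral is at most $C/d(z',z'')$. For times after $3/8$ we
also have $v\le C\|f\|_{L^1}\le Cc_1$. Splitting the Duhamel integral at time
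$3/8$, we get $G_\kappa(v^2)\le Cc_1\|f\|_{L^1}$ on $Q_1^+$. On the same set
$v\ge c\|f\|_{L^1}$. For small $c_1$ it follows that
$2\theta\ge\underline\Theta\ge\frac c2\|f\|_{L^1}$ on $Q_1^+$.
\end{proof}

\begin{lemma}\label{lem:count}
There is $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$
and $\rho\le R$. Let $A$ lie in a cylinder of radius $R$, and suppose that
$a(z,s)\le\delta$ for all $z\in A$ and $s\in[\rho,R]$. Put
$\Lambda=\delta\rho^{-2}$ and $A_\rho=\bigcup_{z\in A}Q_\rho(z)$. Then
\[
 |A_\rho\cap\{\theta>\Lambda\}|\le CR^5(\rho/R)^{15/4},\qquad
 \iint_{A_\rho\cap\{\theta\le\Lambda\}}u^2\le C\delta R(R/\rho)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $f$ be either $\Lambda\rho^{-2}\one_{A_\rho\cap\{\theta>\Lambda\}}$ or
$u^2\one_{A_\rho\cap\{\theta\le\Lambda\}}$. Both claims read
$\iint f\le C\delta R(R/\rho)^{1/4}$. For $s\le\rho$ we have
$\iint_{Q_s}f\le C\Lambda s^3$; in the second case, test \eqref{nu} by a
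cut-off of radius $2s$. For $k\ge0$ set
\[
 s_k=2^k\rho,\qquad
 M_k=\sup_{z'}\frac1{\delta s_k}\iint_{Q_{s_k}(z')}f,\qquad
 P_k=1+\sum_{i=0}^k(\delta+4^{-i})M_i .
\]
Then $M_0\le C$. A covering gives $M_k\le CM_{k-1}$, so $P_k\le CP_{k-1}$.

Let $8s_k\le R$, and let $f'=f\one_{Q_{s_k}(z')}$ be nonzero. Then
$Q_{s_k}(z')\subset Q_{4s_k}(z)$ for some $z\in A$. Summation over dyadic
annuli gives
\[
 \sup_{z''}\iint \frac{f'}{d(z'',\cdot)}
 \le C\delta\Big(1+\sum_{i=0}^kM_i\Big)\le CP_k .
\]
For the first choice of $f$, the bounds $p\le Cd^{-3}$ and
$f\le\Lambda\rho^{-2}$ give in the same way
\[
 G_\kappa f'\le C\Lambda\Big(1+\sum_{i=0}^k4^{-i}M_i\Big)\le C\Lambda P_k .
\]
Thus, for small $c$, Lemma~\ref{lem:cap} applies at $(z,8s_k)$ to $cf'/P_k$,
with $\Theta=\theta$ and $D=u^2/2$. Indeed, in the first case its potential is
at most $\Lambda<\theta$ wherever $f'>0$, and in the second case
$cf'/P_k\le D$.

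We obtain $M_k\le CP_k\le CP_{k-1}$, whence
$P_k\le(1+C(\delta+4^{-k}))P_{k-1}$. So $M_k\le C\exp(C\delta k)\le C2^{k/4}$
if $\delta_0$ is small. Finally, cover $A_\rho$ by boundedly many cylinders of
the largest admissible radius $s_k$, or of radius $\rho$ if $8\rho>R$.
\end{proof}

\subsection{Estimates for the phase variable}

The quantity $a$ does not see the mass of $\theta$ carried by small hot spots.
We must show that this mass does not disturb $\fhi$. For this we use the
following result of \textsc{Julin} \cite{Ju}. \emph{Let $\mathsf A$ be a
bounded, measurable, symmetric and uniformly elliptic matrix, and let
$\beta:\R\to[0,\infty)$ be nondecreasing. Let $h\ge0$ be a weak solution of
$\operatorname{div}(\mathsf A\nabla h)=\beta(h)$ in a Euclidean ball of
radius $2$. Then}
\begin{equation}\label{julin}
 \int_{\inf h}^{\sup h}\frac{dy}{y+\big(\int_0^y\beta\big)^{1/2}}\le C,
\end{equation}
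\emph{where the extrema are taken over the concentric unit ball, and $C$
depends only on the ellipticity constants and the dimension.}

\begin{lemma}\label{lem:phase}
There are $\tau_1\in(0,\frac1{16})$ and $\delta_1>0$ with the following
property. If $a=a(z,r)$ and $b=b(z,r)$ are at most $\delta_1$, then
$\Phi=j(\fhi-m(z,r))$ satisfies
\begin{equation}\label{source}
 \mathcal N:=r^{-3}\iint_{Q_{r/8}(z)}|\LL_1\Phi|\le C(a+\sqrt{ab}+b^2),
\end{equation}
and
\begin{equation}\label{bdecay}
 b(z,\tau_1r)\le\tau_1^{3/4}b+Ca .
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m(z,r)$. In the original variables, $r\le b$, $r^2|m|\le Cb^2$ and
$\|\fhi(t)\|_{L^6}\le C$. After taking $r=1$ and $t=0$, we therefore have
\begin{equation}\label{lower}
 \lambda+\sup_{[m,m+2]}|F'|\le Cb^2,\qquad
 \lambda\|\fhi(\cdot,t')-m\|_{L^2(B_1)}\le Cb .
\end{equation}
Hence $\LL_1\Phi\ge-Cb^2$ in $Q_1$. Testing this and \eqref{square} by
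$\eta_{z,1}$ gives
\begin{equation}\label{Phi}
 \iint_{Q_{1/2}}\big(|\LL_1\Phi|+|\nabla\Phi|^2\big)
 +\sup_{|t'|<1/4}\int_{B_{1/2}}\Phi(\cdot,t')\le Cb .
\end{equation}

\textbf{Step 1: good times.}
Put $\Theta=\theta+\frac32((1+\theta)^{2/3}-1)$ and
$\omega=(1+\theta)^{1/3}-1$. By \eqref{super},
\[
 \LL_\kappa\Theta+\Theta^2\ge D:=\tfrac12u^2+3\kappa|\nabla\omega|^2 .
\]
Let $Y(t')=\int_{B_{1/2}}D(\cdot,t')$ for $|t'|<1/4$, and let $c_0$ be a small
constant. Since $d\ge|t'-t''|^{1/2}$, Lemma~\ref{lem:cap} applies to
$f=D\min\{1,c_0/Y\}\one_{Q_{1/2}}$. It gives $\int\min\{Y,c_0\}\le Ca$. With
$\mathcal B=\{Y>c_0\}$ and $\mathcal G=\{Y\le c_0\}$, this means
\begin{equation}\label{good}
 |\mathcal B|\le Ca/c_0,\qquad \int_{\mathcal G}Y\le Ca .
\end{equation}
By Lemma~\ref{lem:basic}(i), $\theta(\cdot,t')\le Ca$ on half of $B_{1/2}$. The
\textsc{Sobolev--Poincar\'e} inequality then gives
$\|\omega\|_{L^6(B_{1/2})}\le C(\sqrt Y+a)$. Now
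$\theta\le C(j(\theta)+\omega^3)$ and $j(\theta)\le C\omega$. So, at times in
$\mathcal G$,
\begin{equation}\label{goodtheta}
 \|\theta\|_{L^2(B_{1/2})}\le C(\sqrt{c_0}+a),\qquad
 \|\theta\|_{L^1(B_{1/2})}\le C(Y+a).
\end{equation}

\textbf{Step 2: $\fhi<m+1$ on $B_{1/4}\times\mathcal G$.}
Fix a time in $\mathcal G$ and let $v=\fhi-m\ge0$. The function
$\beta(y)=F'(m+y_+)-F'(m)+\lambda y_+$ is nonnegative and nondecreasing, with
$\beta(1)\le Cb^2$. We have
\[
 -\Delta v+\beta(v)=g-u-F'(m)+\lambda v .
\]
By \eqref{lower} and \eqref{goodtheta}, the right-hand side has norm at most
$C\gamma$ in $L^2(B_{1/2})$, where $\gamma=\sqrt{c_0}+a+b$.

Let $x'\in B_{1/4}$. If the boundary is near $x'$, flatten it by the graph map,
which has Jacobian one, and reflect evenly. This replaces $\Delta$ by an
operator $\operatorname{div}(\mathsf A\nabla\,\cdot\,)$. On the ball of radius
$1/8$ about $x'$, let $h$ solve
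$\operatorname{div}(\mathsf A\nabla h)=\beta(h)$ with boundary values $v$. Then
$h\ge0$. Monotonicity of $\beta$ and \textsc{Stampacchia}'s estimate give
$|v-h|\le C\gamma$.

By \eqref{Phi}, the infimum of $h$ over the ball of radius $1/16$ is at most
$C\gamma$. If $h(x')\ge1/2$, then \eqref{julin} would give
$\int_{C\gamma}^{1/2}dy/(y+Cb)\le C$. This is false once $c_0$ and $\delta_1$
are small. We fix such a $c_0$, and conclude that $v(x')<1$.

\smallskip
\textbf{Step 3: proof of \eqref{source}.}
Let $\eta=\eta_{z,1/4}$. It suffices to bound $\iint\eta\LL_1\Phi$ from above.
At good times, $\LL_1\Phi=g-F'(\fhi)$ on the support of $\eta$. These times
contribute at most $C(a+b^2)$, by \eqref{good} and \eqref{goodtheta}. At bad
times, the Laplacian contributes
$-\int_{\mathcal B}\int\Phi\Delta\eta\le C|\mathcal B|\le Ca$. We split the
remaining term as
\[
 \int_{\mathcal B}\!\int\eta\Phi_t=
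 \int_{\mathcal B}\!\int\eta\big(1-\tfrac23j(\theta)\big)\Phi_t
 -\tfrac23\int_{\mathcal G}\!\int\eta j(\theta)\Phi_t
 +\tfrac23\iint\eta j(\theta)\Phi_t .
\]
Use $|\Phi_t|\le|u|$, \eqref{good}, and Lemma~\ref{lem:basic} with
$\Lambda=1,2$. The first term is at most
$C|\mathcal B|^{1/2}\|u\one_{\{\theta\le2\}}\|_{L^2(Q_{1/4})}\le Ca$. The
second is at most
$C\|j(\theta)\|_{L^2(Q_{1/4})}(\int_{\mathcal G}Y)^{1/2}\le Ca$. For the third,
integration by parts and \eqref{Phi} give
\[
 \iint\eta j(\theta)\Phi_t=
 -\iint\Phi\big(\eta_tj(\theta)+\eta\LL_\kappa j(\theta)\big)
 +\kappa\iint\nabla(\eta\Phi)\cdot\nabla j(\theta)\le C(a+\sqrt{ab}).
\]

\textbf{Step 4: proof of \eqref{bdecay}.}
The function
\begin{equation}\label{h}
 h=\Phi-G_1(\one_{Q_{1/8}}\LL_1\Phi)
\end{equation}
solves $\LL_1h=0$ in $Q_{1/8}$. It satisfies
$\|\Phi-h\|_{L^1(Q_{1/8})}\le C\mathcal N\le Cb$ and $\Phi\ge h-Cb^2$. Its
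oscillation on $Q_{\tau_1}$ is thus at most $C\tau_1b$. Let $m'=m(z,\tau_1)$.
If $b$ is small in terms of $\tau_1$, then on $Q_{\tau_1}$
\begin{equation}\label{shift}
 0\le m'-m\le C\tau_1^{-5}b,\qquad
 0\le j(\fhi-m')+m'-m-\Phi\le(m'-m)\Phi .
\end{equation}
For the last inequality, note that the middle expression vanishes where
$\fhi\le m+1$ and never exceeds $m'-m$. Moreover,
$m'-m\ge\inf_{Q_{\tau_1}}h-Cb^2$ and $F(m')\le CF(m)$. Altogether
\[
 b(z,\tau_1)\le C\tau_1b+C_{\tau_1}(\mathcal N+b^2).
\]
Choose $\tau_1$ and then $\delta_1$ small, and use \eqref{source} with
\textsc{Young}'s inequality.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $\delta$ be sufficiently small and $\rho\le R$. Suppose that
$b(z,R)\le\delta$ and $a(z,s)\le\delta\min\{1,s^2/\rho^2\}$ for all $s\le R$.
Then
\[
 |\nabla\fhi(z)|^2+F(\fhi(z))\le C\delta^2\rho^{-2}.
\]
\end{lemma}

\begin{proof}
Let $s_i=\tau_1^iR$ and $y_i=\min\{1,s_i/\rho\}$. Denote by
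$b_i,m_i,\mathcal N_i,h_i$ the objects of Lemma~\ref{lem:phase} and \eqref{h}
at $(z,s_i)$. Iteration of \eqref{bdecay} gives $b_i\le C\delta y_i^{3/4}$.
Hence $\mathcal N_i+b_i^2\le C\delta y_i^{11/8}$.

The function $h_{i+1}+m_{i+1}-h_i-m_i$ is caloric in $Q_{s_{i+1}/8}(z)$. By
\eqref{shift}, the mean of its modulus there is at most
$C(\mathcal N_i+\mathcal N_{i+1}+b_i^2)$. Therefore
\[
 |\nabla h_0(z)|\le C\delta/R,\qquad
 |\nabla h_{i+1}(z)-\nabla h_i(z)|\le C\delta y_i^{11/8}/s_i .
\]
These bounds sum to at most $C\delta/\rho$. For large $i$ the truncation $j$ is
inactive on $Q_{s_i}(z)$. Since $\LL_1\fhi$ is bounded, the gradient bound for
the heat kernel gives $\nabla h_i(z)\to\nabla\fhi(z)$.

Finally, take the first $i$ with $s_i\le\rho$. By \eqref{shift},
$0\le\fhi(z)-m_i\le C\delta$. Thus
$F(\fhi(z))\le CF(m_i)\le Cb_i^2s_i^{-2}$.
\end{proof}

\subsection{Selection of the emitting cylinders}

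We begin the proof of Theorem~\ref{thm:eps}. By (B), (C) and \eqref{F}, we have
$F'(y)\le CF(k)$ for all $y\le k$. Hence $\LL_1(k-\fhi)_+\le CF(k)$, and
\eqref{small} gives $\fhi\ge k-C\eps_0$ in $Q_{r/2}(z_0)$. It follows that
$|m(z_0,r/2)-k|\le C\eps_0$, and that $a+b\le\eps:=C\sqrt{\eps_0}$ at
$(z_0,r/2)$. We dilate this cylinder to unit size and write $Q_s=Q_s(z_0)$.

We shall choose $\tau$ small, then $\delta$ small in terms of $\tau$, and
finally $\eps\le\delta^2$. Constants that depend on $\tau$ are written
$C_\tau$. Lemma~\ref{lem:basic}(iii) and the definition of $b$ give
\begin{equation}\label{start}
 a(z,\tau)\le\delta,\qquad b(z,1/8)\le C\eps\le\delta
 \qquad\text{for }z\in Q_{1/8}.
\end{equation}
Set $r_k=\tau^k$ and $\Lambda_k=\sqrt\delta\,r_k^{-2}$. Fix $n\ge1$ with
$r_n^2\max\theta\le\delta$. No constant will depend on $n$.

Starting from $\xi_0=\eta_{z_0,1/8}$, we define functions $\xi_k$ recursively,
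and put
\[
 \zeta_k=(\xi_0\cdots\xi_k)^{10},\qquad K_k=\{\zeta_k>0\}.
\]
For $1\le k\le n$, let $Z_k$ be a maximal $2r_k$-separated set of points
$z\in K_{k-1}$ such that
\begin{equation}\label{emit}
 \iint_{Q_{r_k}(z)}\nu_{\Lambda_k}>\tau^4\delta r_k ,
\end{equation}
and let $\xi_k=\prod_{z\in Z_k}(1-\eta_{z,8r_k})$. We call $Q_{8r_k}(z)$,
$z\in Z_k$, the \emph{selected cylinders}. They are finite in number, and for
each $k$ they have bounded overlap. By maximality, \eqref{emit} fails at every
point of $K_k$.

We claim that
\begin{equation}\label{cold0}
 a(z,r_i)\le\delta\qquad\text{for }z\in K_k,\ 1\le i\le k+1 .
\end{equation}
For $k=0$ this is \eqref{start}. Suppose that $z\in K_k$ and
$a(z,r_k)\le\delta$, and take $r_k=1$, so that $\Lambda=\Lambda_k=\sqrt\delta$.
Write $\theta_\Lambda=h+G_\kappa(\one_{Q_{1/2}(z)}
(\nu_\Lambda-\Lambda\theta_\Lambda))$. By Lemma~\ref{lem:basic}(i) and the
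failure of \eqref{emit}, $|h|\le C\delta$ in $Q_{1/4}(z)$. So
\[
 \fint_{Q_\tau^+(z)}\theta_\Lambda\le C\delta+C\tau^{-5}\tau^4\delta
 \le C\delta/\tau<\Lambda .
\]
Hence $a(z,\tau)\le C\tau\delta\le\delta$, and \eqref{cold0} follows by
induction.

Define the decreasing sets $U_k=\bigcup_{z\in K_{k-1}}Q_{8r_k}(z)$,
$1\le k\le n$. Then
\begin{equation}\label{cold}
 a(z,s)\le C_\tau\delta\max\{1,r_{k-1}/s\}\qquad
 \text{for }z\in U_k,\quad \delta^{1/6}r_{k-1}\le s\le1/8 .
\end{equation}
To see this, take the largest $i\le k-1$ with $r_i\ge8s$. Apply
Lemma~\ref{lem:basic}(iii) with radius $r_i$, centred at a nearby point of
$K_{k-1}$ if $i\ge1$ and at $z_0$ if $i=0$. In particular, by the choice of
$n$, the set $V=K_n$ satisfies
\begin{equation}\label{coldV}
 a(z,s)\le\delta':=C_\tau\delta\qquad\text{for }z\in V,\quad 0<s\le1/8 .
\end{equation}

\subsection{Energy balance on the cold set}

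Define a truncated temperature and a linear functional by
\begin{gather*}
 \bar\theta=\theta_{\Lambda_0}
 +\sum_{i=0}^{n-1}(\theta_{\Lambda_{i+1}}-\theta_{\Lambda_i})\one_{U_{i+1}},\\
 \M(\chi)=-\iint\bar\theta\,(\chi_t+\kappa\Delta\chi)
 -\iint_V\Big(\big(\tfrac12|\nabla\fhi|^2+F(\fhi)\big)\chi_t
 -u\nabla\fhi\cdot\nabla\chi\Big).
\end{gather*}
Here $\chi$ is smooth and supported in $Q_1$, with $\partial_n\chi=0$. On $V$
we have $\bar\theta=\theta_{\Lambda_n}=\theta$. So the energy law in
\eqref{laws} gives
\begin{equation}\label{Mzero}
 \M(\chi)=0\qquad\text{if $\chi_t$, $\nabla\chi$ and $\Delta\chi$ vanish
 outside $V$.}
\end{equation}

\begin{lemma}\label{lem:err}
Let $Q=Q_{8r_k}(z)$ with $z\in Z_k$, or let $Q=Q_{1/8}$ and $k=0$. Then
\[
 \iint_Q\Big(\frac{|\bar\theta-\theta_{\Lambda_k}|}{r_k^2}
 +\Lambda_k\theta_{\Lambda_k}\Big)
 +\iint_{Q\cap V}\Big(\frac{|\nabla\fhi|^2+F(\fhi)}{r_k^2}
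 +\frac{|u||\nabla\fhi|}{r_k}\Big)\le C_\tau\delta^{9/8}r_k .
\]
\end{lemma}

\begin{proof}
Let $R$ be the radius of $Q$. Lemma~\ref{lem:basic}(i) gives
$\iint_Q\Lambda_k\theta_{\Lambda_k}\le C_\tau\delta^{3/2}r_k$. For $k\ge1$ we
apply it at $(z,16r_k)$, using \eqref{cold}; for $k=0$ we apply it at
$(z_0,1)$.

Next, on $Q$ we have
\[
 0\le\bar\theta-\theta_{\Lambda_k}\le
 \sum_{i=k}^{n-1}2\Lambda_{i+1}\one_{U_{i+1}\cap\{\theta>\Lambda_i\}}.
\]
By \eqref{cold}, Lemma~\ref{lem:count} applies to $Q\cap U_{i+1}$, with
$C_\tau\delta^{5/6}$ in place of $\delta$ and
$\rho=C_\tau^{1/2}\delta^{1/6}r_i$. The corresponding level is exactly
$\Lambda_i$. Therefore
\[
 \iint_Q|\bar\theta-\theta_{\Lambda_k}|\le
 C_\tau\sum_{i\ge k}\delta^{1/2}r_i^{-2}R^5
 \big(\delta^{1/6}r_i/R\big)^{15/4}\le C_\tau\delta^{9/8}R^3 .
\]

For $z'\in Q\cap V$, let $\rho(z')$ be the largest
$\rho\in\{R,R/2,R/4,\dots\}$ such that $a(z',s)\le\delta's^2/\rho^2$ for all
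$s\le\rho$. It exists because $\theta$ is bounded. Let
$V_\rho=\{z'\in Q\cap V:\rho(z')=\rho\}$. On $V_\rho$ we have
$\theta\le\delta'\rho^{-2}$ by continuity. We also have
$|\nabla\fhi|^2+F(\fhi)\le C_\tau\delta^2\rho^{-2}$ there, by
Lemma~\ref{lem:grad}, \eqref{start} and \eqref{coldV}.

If $\rho<R$, then each $z'\in V_\rho$ admits $s\le2\rho$ with
$\theta>\delta'(2\rho)^{-2}$ on $Q_s^+(z')$. Vitali's covering lemma and
Lemma~\ref{lem:count} now yield
\[
 |V_\rho|\le CR^5(\rho/R)^{15/4},\qquad
 \iint_{V_\rho}u^2\le C_\tau\delta R(R/\rho)^{1/4}.
\]
Both bounds also hold for $\rho=R$. Consequently
\begin{align*}
 \iint_{V_\rho}\big(|\nabla\fhi|^2+F(\fhi)\big)
   &\le C_\tau\delta^2R^3(\rho/R)^{7/4},\\
 \iint_{V_\rho}|u||\nabla\fhi|&\le C_\tau\delta^{3/2}R^2(\rho/R)^{3/4}.
\end{align*}
Summation over $\rho$ completes the proof.
\end{proof}

For small $\delta$ these errors are much smaller than the emission
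\eqref{emit}. To sum them we must account for the size of $\zeta_{k-1}$ on each
cylinder. For $z\in Z_k$ and $0\le i<k$, write $q_i=r_k/r_i$ and set
\[
 w(z)=\prod_{i<k}\big(\xi_i(z)+q_i^{3/4}\big)^{10}>0 .
\]
Call $z$ \emph{principal} if $\xi_i(z)\ge q_i^{1/2}$ for all $i<k$. Let
\[
 \Sigma=\sum_{k=1}^n\sum_{z\in Z_k}w(z)r_k ,
\]
and let $\Sigma_p$ be the same sum over the principal points only.

\smallskip
\textbf{Claim 1: $\Sigma-\Sigma_p\le C\tau(1+\Sigma)$.}
Let $z\in Z_k$ satisfy $\xi_i(z)<q_i^{1/2}$ for some $i<k$. If $i\ge1$, then
$z\in Q_{8r_i}(z')$ for some $z'\in Z_i$. We compare the factors of $w(z)$ and
$w(z')$. For $l<i$ we have $|\xi_l(z)-\xi_l(z')|\le Cr_i/r_l$, so the $l$-th
factor of $w(z)$ is at most $(1+C(r_i/r_l)^{1/4})^{10}$ times that of $w(z')$.
The $i$-th factor of $w(z)$ is at most $Cq_i^5$, and the later factors have
bounded product. Hence $w(z)\le Cq_i^5w(z')$.

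The cylinder $Q_{8r_i}(z')$ contains at most $Cq_i^{-5}$ points of $Z_k$. So
the points assigned to $z'$ contribute at most
$Cw(z')\sum_{k>i}r_k\le C\tau w(z')r_i$. In the same way, the points with $i=0$
contribute at most $C\tau$. This proves the claim.

\smallskip
\textbf{Claim 2: $\Sigma\le C\tau$.}
The function $\chi_k=\zeta_{k-1}-\zeta_k\ge0$ is supported in the selected
cylinders of generation $k$. On $Q_{8r_k}(z)$, $z\in Z_k$, we have
\[
 |\xi_i-\xi_i(z)|+r_k|\nabla\xi_i|
 +r_k^2\big(|D^2\xi_i|+|\partial_t\xi_i|\big)\le Cq_i\qquad(i<k).
\]
Since $\sum_iq_i^{1/4}\le C$, the product rule gives on this cylinder
\[
 \chi_k+r_k|\nabla\chi_k|
 +r_k^2\big(|\Delta\chi_k|+|\partial_t\chi_k|\big)\le Cw(z).
\]
If $z$ is principal, the same bounds give $\chi_k=\zeta_{k-1}\ge cw(z)$ on
$Q_{r_k}(z)$. These smaller cylinders are disjoint for fixed $k$. Finally,
\[
 -\iint\theta_{\Lambda_k}(\partial_t\chi_k+\kappa\Delta\chi_k)
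 =\iint\chi_k(\nu_{\Lambda_k}-\Lambda_k\theta_{\Lambda_k}),
 \qquad \nu_{\Lambda_k}\ge0 .
\]
So \eqref{emit} and Lemma~\ref{lem:err} imply
\begin{equation}\label{balance}
 \sum_{k=1}^n\M(\chi_k)\ge c\tau^4\delta\,\Sigma_p-C_\tau\delta^{9/8}\Sigma .
\end{equation}
The left-hand side equals $\M(\zeta_0)$, because $\M(\zeta_n)=0$ by
\eqref{Mzero}. Lemmas~\ref{lem:basic}(i) and~\ref{lem:err} give
$\M(\zeta_0)\le C\eps+C_\tau\delta^{9/8}$. With Claim~1 we find
$\Sigma\le C\tau+C_\tau\delta^{1/8}(1+\Sigma)$, and Claim~2 follows for small
$\delta$.

\smallskip
\textbf{Claim 3: $Q_{1/32}\subset V$.}
Let $\varrho\in(\frac1{32},\frac1{16})$, and suppose that
$\{d(\cdot,z_0)=\varrho\}$ meets the closure of a selected cylinder
$Q_{8r_k}(z)$. Take $k$ minimal. At a point of intersection $\xi_i=1$ for all
$i<k$, so $w(z)\ge c$. One cylinder accounts for a set of radii $\varrho$ of
length at most $16r_k$. Hence all such radii together have measure at most
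$C\Sigma\le C\tau<\frac1{32}$.

These radii form a relatively closed set. So there are
$\frac1{32}<\varrho<\varrho'<\frac1{16}$ such that the shell
$\{\varrho\le d(\cdot,z_0)\le\varrho'\}$ meets no selected cylinder. The shell
lies in $V$. Each selected cylinder, being connected, lies inside or outside
it.

Choose a smooth $\chi$ with $\partial_n\chi=0$, equal to $1$ on $Q_\varrho$ and
supported in $Q_{\varrho'}$. For instance, take $1-\prod(1-\eta)$ over finitely
many small cut-offs. By \eqref{Mzero}, $\M(\chi)=\M(\chi\zeta_n)=0$. Since
$\chi=\chi\zeta_0$, it follows that $\sum_k\M(\chi\chi_k)=0$.

Let $\Sigma'$ and $\Sigma'_p$ be the sums restricted to the inner cylinders. On
these cylinders $\chi\chi_k=\chi_k$, while $\chi\chi_k=0$ on the outer ones.
The proof of \eqref{balance} therefore gives
\[
 0\ge c\tau^4\delta\,\Sigma_p'-C_\tau\delta^{9/8}\Sigma' .
\]
In the proof of Claim~1, an inner point is assigned to an inner cylinder, and
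the case $i=0$ does not occur. Thus $\Sigma'\le2\Sigma_p'$. For small $\delta$
this forces $\Sigma'=0$. There are no inner cylinders, which proves the claim.

\subsection{Conclusion of the proof}

We finish with the usual point-selection argument. Let $z_1$ maximize
$(\frac1{32}-d(z,z_0))^2\theta(z)$ over the closure of $Q_{1/32}$, and suppose
that the maximum exceeds $4$. With $s=\theta(z_1)^{-1/2}$, we have
$Q_s(z_1)\subset Q_{1/32}$ and $\theta\le4s^{-2}$ on $Q_s(z_1)$. By Claim~3 and
\eqref{coldV}, Lemma~\ref{lem:grad} applies in $Q_{s/2}(z_1)$, with $\delta'$
in place of $\delta$ and $\rho=s\sqrt{\delta'}/2$. It gives
\[
 |\nabla\fhi|^2+F(\fhi)\le C\delta's^{-2}\le s^{-2}
 \qquad\text{in }Q_{s/2}(z_1).
\]
After dilation to $s=1$, both $\nabla\fhi$ and $\LL_1\fhi$ are bounded. Local
$L^p$ estimates then bound $u$ in every $L^p$, $p<\infty$, and hence $\theta$
in a H\"older space near $z_1$. The constants do not depend on $\tau$ or
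$\delta$. Returning to the previous scale, we get $a(z_1,cs)\ge c^2/2$ for a
fixed $c>0$. This contradicts \eqref{coldV} when $\delta$ is small.

Therefore $\theta\le C$ in $Q_{1/64}$. Lemma~\ref{lem:grad} with
$\rho=c\sqrt{\delta'}$ now gives $e\le C$ in $Q_{1/128}$. Undoing the first
dilation proves Theorem~\ref{thm:eps}.\qed

\section{Classical solutions for large times}\label{sec:large}

It remains to prove Theorem~\ref{thm:main}(iv). By \eqref{apriori}, we may
choose the first subsequence in Section~\ref{sec:conv} so that the measures
$(\int_\Omega\sigma^N)\,dt$ converge weakly$^*$ to a finite measure on
$[0,\infty)$. It suffices to find $T_*$ and $M$ such that
\[
 \limsup_{N\to\infty}\ \max_{\Ob\times[t,t+1]}e^N\le M
 \qquad\text{for all }t\ge T_* .
\]
If there were none, we could find $t_i\to\infty$ and $N_i\to\infty$ with
\begin{equation}\label{contra}
 \max_{\Ob\times[t_i+1,t_i+2]}e^{N_i}\to\infty,\qquad
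 \int_{t_i}^{t_i+3}\!\!\int_\Omega\sigma^{N_i}\to0 .
\end{equation}
The translates $(\theta^{N_i},\fhi^{N_i})(\cdot,t_i+\cdot)$ satisfy
\eqref{apriori}, which is all that Section~\ref{sec:conv} uses. A subsequence
therefore converges as there, to a pair $(\theta_\infty,\fhi_\infty)$.

The entropy production of this pair vanishes on $(0,3)$. On that interval,
$\theta_\infty$ is thus constant in space, with $\theta_\infty\le E/|\Omega|$,
and $\fhi_\infty\in H^1(\Omega)$ is independent of time. It solves
\[
 -\Delta\fhi_\infty+F'(\fhi_\infty)=\theta_\infty,\qquad
 \partial_n\fhi_\infty=0 .
\]
By (C), $F'(y)$ has the sign of $y$ for large $|y|$. Stampacchia's truncation
argument shows that $\fhi_\infty$ is bounded, and hence continuous on $\Ob$.

So, for one small $r$, the limit satisfies \eqref{small} with $\eps_0/2$ at
every point of $\Ob\times[1,2]$. Cover this set by finitely many cylinders of
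radius $r/256$ centred in it. For large $i$ the translates satisfy
\eqref{small} at all the centres, and Theorem~\ref{thm:eps} bounds their energy
densities uniformly on $\Ob\times[1,2]$. This contradicts \eqref{contra} and
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
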